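\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\begin{document}

\begin{center}
{\bf Hierarchies of Spin Hamilton Operators, Local Rotations and
Finiteness of Isospectral Sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Steeb and Hardy found two hierarchies of two-spin Hamilton
operators with equal spectra. We bound such coincidences for any number $N$
of spins, with no genericity assumption. Every Hamilton operator of degree
at most two in the spin matrices is determined, up to local rotations and
finitely many alternatives, by its spectra for all choices of the $N$ spins.
For axially symmetric operators one common spin $s\ge\frac32$ suffices.
Without any symmetry one such spin suffices if the spectra in a magnetic
field are known. The number of alternatives can be exponential in $N$.
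Continuous isospectral families occur for spin-$\frac12$ and for triple spin
operators.

Let $s\in\{\frac12,1,\frac32,\dots\}$ and let $S_1,S_2,S_3$ denote the
hermitian generators of the irreducible representation of $su(2)$ of dimension
$2s+1$. Thus $[S_1,S_2]=iS_3$ and cyclically, and the Casimir operator has the
value $c=s(s+1)$. Put $S_\pm=S_1\pm iS_2$. There is a basis
$v_0,\dots,v_{2s}$, not normalized, with
\begin{equation}
S_3v_a=(s-a)v_a,\quad S_-v_a=v_{a+1},\quad S_+v_a=a(2s+1-a)v_{a-1},
\label{basis}
\end{equation}
where $v_{-1}=v_{2s+1}=0$. For $N$ sites with spins $s_1,\dots,s_N$ we write
$\bm S^{(j)}$ for the vector of spin matrices acting in the $j$th tensor
factor, $Z_j=S_3^{(j)}$ and $c_j=s_j(s_j+1)$.

We study the Hamilton operators
\begin{equation}
H(M,b)=\sum_{j,k=1}^N\bm S^{(j)}\cdot M_{jk}\bm S^{(k)}
+\sum_{j=1}^N b_j\cdot\bm S^{(j)} .
\label{general}
\end{equation}
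Here $b\in\mathbb R^{3N}$, and $M$ is a real symmetric $3N\times3N$ matrix
with $3\times3$ blocks $M_{jk}$ and $\tr M_{jj}=0$. This covers anisotropic
exchange on any graph, Dzyaloshinskii--Moriya terms, single-ion anisotropy and
local fields. Letting the spins vary gives the hierarchy of $(M,b)$. A local
rotation $R=R_1\oplus\cdots\oplus R_N$, $R_j\in SO(3)$, replaces $(M,b)$ by
$(RMR^T,Rb)$. It is implemented by a tensor product of unitary matrices, so it
preserves all spectra. We call the orbits {\it classes}.

Steeb and Hardy \cite{SH} showed that
$$
\widetilde H=S_1\otimes S_1+S_2\otimes S_2+S_3\otimes S_3,\qquad
\widetilde K=S_1\otimes S_2+S_2\otimes S_3+S_3\otimes S_1
$$
are isospectral for every $s$. These operators lie in one class: the rotation
of the second spin by $2\pi/3$ about $(1,1,1)$ carries one to the other.
The question remains how many different classes can share their spectra.
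Schmidt and Luban \cite{SL} found continuous isospectral families of
Heisenberg operators for spin-$\frac12$ and $N=3,4$. They excluded such
families for $N=3$, $s>\frac12$, and a parameter count led them to expect that
they occur only for spin-$\frac12$. Cotler, Penington and Ranard \cite{CPR}
proved that almost every local Hamilton operator of a given type is determined
by its spectrum up to the evident symmetries, provided a suitable example of
that type exists, and they found an example numerically. A statement about
almost all couplings says nothing about special ones such as those of
$\widetilde H$ and $\widetilde K$. The three results below hold for all
couplings and all $N$.

{\bf (A)} {\it Fix $(M,b)$. The pairs $(M',b')$ for which $H(M',b')$ and
$H(M,b)$ are isospectral for all $s_1,\dots,s_N$ form at most
$(6N+2)^{8N^2}$ classes. The same bound holds if we only require
$\tr H(M',b')^m=\tr H(M,b)^m$ for $m\le3N+1$ and all spins
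$s_j\le(3N+2)/2$.}

We call an operator {\it axial} if it has the form
\begin{equation}
H=E+\sum_j(\beta_jZ_j+\delta_jZ_j^2)+\sum_{j<k}J_{jk}Z_jZ_k
+\sum_{j\ne k}t_{jk}S_+^{(j)}S_-^{(k)}
\label{axial}
\end{equation}
with $E,\beta_j,\delta_j,J_{jk}$ real and $t_{kj}=\overline{t_{jk}}$. With
$(1,1,1)$ as the third axis, this includes all real linear combinations of
copies of $\widetilde H$ and $\widetilde K$ placed on pairs of sites.

{\bf (B)} {\it Let all sites have the same spin $s\ge\frac32$ and put
$d=(2s+1)^N$. The axial operators with a prescribed spectrum form at most
$(2d)^{3N^2}$ orbits under local rotations about the third axis.}

{\bf (C)} {\it Let all sites have the same spin $s\ge\frac32$. Only finitely
many pairs $(M,b)$ give prescribed spectra of
$H(M,b)+h\sum_j\bm n\cdot\bm S^{(j)}$ for all real $h$ and the six directions
$\bm n=\bm e_a$, $\bm n=(\bm e_a+\bm e_{a'})/\sqrt2$, $1\le a,a'\le3$,
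$a\ne a'$.}

Thus in each setting every continuous isospectral deformation stays within one
class. In particular (B) confirms the expectation of \cite{SL} for all
$s\ge\frac32$ and all $N$. Two cases are not decided here: spin-1 in (B) and
(C), and the general operator (\ref{general}) with equal spins and no applied
field.

The proofs reduce finiteness to the study of complex couplings for which all
eigenvalues vanish. Such a reduction is familiar from algebraic inverse
eigenvalue problems, which go back to Friedland \cite{Fr}. We use it in the
following form.

{\bf (F)} {\it Let a compact connected Lie group act linearly on a real vector
space $W$ of dimension $\nu$. Let $f_1,\dots,f_q$ be real homogeneous invariant
polynomials of degrees between $1$ and $d$. Suppose that all homogeneous
invariants of positive degree vanish at every common zero of the $f_l$ in
$W\otimes\mathbb C$. Then each common level set of the $f_l$ in $W$ consists
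of at most $(2d)^\nu$ orbits.}

Indeed, by a theorem of Hilbert \cite{Hi,DK}, the hypothesis implies that the
algebra of invariants is a finitely generated module over
$\mathbb C[f_1,\dots,f_q]$. Each of its finitely many generators therefore
takes only finitely many values on a level set. Invariants separate the orbits
of a compact group, so the level set is a finite union of orbits. These are
compact and connected, hence they are its connected components. By Milnor's
theorem \cite{Mi}, a subset of $\mathbb R^\nu$ defined by polynomial equations
of degree at most $d$ has at most $d(2d-1)^{\nu-1}$ components. This gives (F).

The main step towards (A) is a statement about symmetric matrices.

{\bf (N)} {\it Let $V=V_1\oplus\cdots\oplus V_L$ with $V_j=\mathbb C^{n_j}$,
$n_j\le3$. Let $P_j$ be the projections and $D=\sum_jr_jP_j$. If a complex
symmetric matrix $M$ satisfies $\det(I-DM)=1$ identically in $r_1,\dots,r_L$,
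then $0$ lies in the closure of the orbit of $M$ under
$\prod_jSO(n_j,\mathbb C)$.}

For blocks of size one this is the elementary fact that a symmetric matrix
with vanishing principal minors is zero; see \cite{AA} for the fibres of the
principal minor map. To prove (N), call $y$ isotropic if $y^Ty=0$. A subspace
of $V_j$ consisting of isotropic vectors has dimension at most one. The matrix
$$
\Gamma(r)=M(I-DM)^{-1}
$$
is symmetric and has polynomial entries. Write $\Gamma_{jk}$ for its blocks and
$\partial_k=\partial/\partial r_k$. We need four facts.

(i) Differentiation gives $\partial_k\Gamma=\Gamma P_k\Gamma$.

(ii) Each $\Gamma_{jj}$ is nilpotent, because
$1=\det(I-(D+\xi P_j)M)=\det(I-\xi\Gamma_{jj})$ for all $\xi$.

(iii) For constant matrices $X,Y$ of equal size, $\det(Y^T\Gamma X)$ has degree
at most three in each $r_k$. Indeed, up to sign it equals
$$
\det\begin{pmatrix}I-DM&X\\ Y^TM&0\end{pmatrix},
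$$
and $r_k$ occurs here linearly and in only $n_k$ rows.

(iv) Let $B(r)$ be a symmetric polynomial matrix on $V_j$ of rank one and trace
zero, whose entries have degree at most three in each $r_k$. Then
$B=\phi(r)yy^T$ with a {\it constant} isotropic vector $y$. To see this, span
the image of $B$ by a polynomial vector $y$ with coprime components. Then
$B=\phi yy^T$, and $\phi$ is a polynomial by coprimality. The degree bound
shows that $y$ has degree at most one in each $r_k$. Differentiating $y^Ty=0$
twice, we find that $y$ and $\partial_ky$ span an isotropic subspace. So they
are parallel for every $k$, and the direction of $y$ is constant.

Call a constant vector $x\in V_j$, $x\ne0$, admissible if $\Gamma_{jj}x=0$
identically. Suppose that $x$ is admissible and $y=\Gamma_{kj}x$ is not
identically zero. Then $k\ne j$, and by (i)
$$
y^Ty=\partial_k(x^T\Gamma_{jj}x)=0 .
$$
For $a,a'\in V_k$, the choice $Y=(x,a)$, $X=(x,a')$ in (iii) gives the
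determinant $-(a^Ty)(a'^Ty)$. Hence (iv) applies to $yy^T$, and $y=\psi(r)x'$
with a constant isotropic $x'\in V_k$. By (i) we have
$(\partial_k\psi)x'=\psi\Gamma_{kk}x'$. So $x'$ is an eigenvector of the
nilpotent matrix $\Gamma_{kk}$, and $x'$ is admissible. In this situation we
write $x\to x'$.

This relation is transitive. Let $x\to x'\to x''$, with the vectors in
$V_j,V_k,V_l$ and with factors $\psi,\psi'$. Then
$$
\partial_k(\Gamma_{lj}x)=\Gamma_{lk}\Gamma_{kj}x=\psi\psi'x''\ne0 .
$$
Thus $\Gamma_{lj}x$ is not zero. It has a constant direction by the previous
paragraph, and this must be the direction of $x''$. So $x\to x''$.
Consequently the members of a chain $x\to x'\to\cdots$ lie in different spaces
$V_j$. Every maximal chain therefore ends at a vector $z$ with $\Gamma z=0$,
and at $r=0$ this gives $Mz=0$.

Suppose $M\ne0$. We claim that for some $l$ there is an isotropic $z\ne0$ with
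\begin{equation}
z\in P_l(\im M),\qquad Mz=0 .
\label{z}
\end{equation}
A vector reached by an arrow is isotropic and lies in some $P_l(\im M)$. If all
$\Gamma_{jj}$ vanish, start a maximal chain at a vector $x\in V_j$ with
$Mx\ne0$. It contains an arrow, and the claim follows. If some $\Gamma_{jj}$
is not zero, let $B$ be its last nonzero power. Either $B=\Gamma_{jj}$, or
$n_j=3$ and $B=\Gamma_{jj}^2$ is the adjugate of $\Gamma_{jj}$. In both cases
$B$ has rank one and trace zero, and (iii) bounds its degrees. So
$B=\phi yy^T$ as in (iv). The vector $y$ is isotropic and admissible and lies
in $P_j(\im M)$. A maximal chain starting at $y$ again gives (\ref{z}).

Choose an isotropic $z'\in V_l$ with $z^Tz'=1$ and put
$$
Q=I-zz'^T-z'z^T,\qquad g_\epsilon=Q+\epsilon zz'^T+\epsilon^{-1}z'z^T .
$$
The matrix $g_\epsilon$ belongs to $\prod_jSO(n_j,\mathbb C)$. Since $Mz=0$,
we have $g_\epsilon Mg_\epsilon^T\to QMQ$ as $\epsilon\to0$. The limit
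satisfies the hypothesis of (N). Moreover
$P_j(\im QMQ)\subseteq QP_j(\im M)$ for all $j$, and $Qz=0$. By (\ref{z}) the
number $\sum_j\dim P_j(\im M)$ has strictly decreased. Induction on this
number proves (N).

We now prove (A). Take a word of length $l$ in $S_1,S_2,S_3$. Averaging it over
all rotations preserves its trace and gives a central element of the enveloping
algebra, that is, a polynomial in the Casimir operator. The leading term can be
computed with commuting letters. Hence the normalized trace of the word is a
polynomial in $c$ of degree at most $l/2$. For even $l$, the coefficient of
$c^{l/2}$ is the mean of the corresponding monomial over the unit sphere.
It follows that
$$
\tau_m=\frac{\tr H(M,b)^m}{\prod_j(2s_j+1)}
$$
is a polynomial in $c_1,\dots,c_N$, and that its part of degree $l$ in $b$ has
total degree at most $m-l/2$ in the $c_j$. Only even $l$ occur. Indeed, the
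matrices $-S_a^T$ form a representation equivalent to the $S_a$, so
$H(M,b)^T$ is similar to $H(M,-b)$.

Let $(M,b)$ be a complex pair at which all the traces listed in (A) vanish.
Each $c_j$ takes $3N+2$ different values there, so $\tau_m$ is the zero
polynomial for $1\le m\le3N+1$. Its part of degree $m$ in the $c_j$ is the mean
of $(x^TMx)^m$, where $x=(x_1,\dots,x_N)$ and the $x_j$ are independent and
uniform on spheres of radius $\sqrt{c_j}$.

Let $\langle\cdot\rangle$ denote the mean for a centred Gaussian vector $x$
with covariance $D=r_1I_3\oplus\cdots\oplus r_NI_3$. Passing from the spherical
to the Gaussian mean of a polynomial replaces each monomial $\prod_jc_j^{a_j}$
by $\prod_j(2a_j+1)!!\,r_j^{a_j}$. So one mean vanishes identically if and only
if the other does. As power series in $\xi$,
\begin{align}
\langle e^{\xi x^TMx/2}\rangle&=\det(I-\xi DM)^{-1/2},\label{g1}\\
\langle(b^Tx)^2e^{\xi x^TMx/2}\rangle
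&=\det(I-\xi DM)^{-1/2}\;b^T(I-\xi DM)^{-1}Db .\label{g2}
\end{align}
The determinant has degree at most $3N$ in $\xi$. Therefore (\ref{g1}) and the
vanishing of $\tau_1,\dots,\tau_{3N}$ give $\det(I-\xi DM)=1$.

By (N), all homogeneous invariants of positive degree vanish at $(M,0)$. Thus
the part of $\tau_m$ that does not contain $b$ is zero. The part of $\tau_m$ of
degree $m-1$ in the $c_j$ is then $\binom m2$ times the spherical mean of
$(b^Tx)^2(x^TMx)^{m-2}$. Since $DM$ is nilpotent, (\ref{g2}) is a polynomial in
$\xi$ of degree at most $3N-1$. The vanishing of $\tau_2,\dots,\tau_{3N+1}$
gives $b^T(I-DM)^{-1}Db=0$. For
$$
\hat M=\begin{pmatrix}0&b^T\\ b&M\end{pmatrix},\qquad \hat D=(r_0)\oplus D
$$
we obtain
$$
\det(I-\hat D\hat M)=\det(I-DM)\bigl(1-r_0b^T(I-DM)^{-1}Db\bigr)=1 .
$$
Applying (N) with block sizes $1,3,\dots,3$, we see that complex local
rotations move $(M,b)$ arbitrarily close to $(0,0)$. So all homogeneous
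invariants of positive degree vanish at $(M,b)$. Now (F), with $d=3N+1$ and
$\nu=(9N^2+7N)/2\le8N^2$, proves (A).

For (B) only one spin is available, and the classical limit is replaced by
reduction modulo a prime. We use the classical reducibility of the
representations (\ref{basis}) in positive characteristic \cite{Ja} to delete
sites from the Hamilton operator.

The rotations about the third axis act by
$t_{jk}\mapsto e^{i(\theta_j-\theta_k)}t_{jk}$. After complexification
$t_{jk}$ and $t_{kj}$ are independent. An invariant monomial in the $t_{jk}$
describes a directed graph with equal in-degree and out-degree at each vertex,
which is a union of cycles. The invariants are therefore generated by
$E,\beta_j,\delta_j,J_{jk}$ and the cycle products
$$
t_\gamma=t_{j_1j_2}t_{j_2j_3}\cdots t_{j_lj_1},\qquad
\gamma=(j_1,\dots,j_l),\quad l=l(\gamma)\ge2,
$$
with distinct $j_1,\dots,j_l$. We apply (F) to $\tr H^m$, $1\le m\le d$, with
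$\nu\le3N^2$. It suffices to show that all these generators vanish when the
complex operator (\ref{axial}) is nilpotent.

Suppose not. The conditions are polynomial equations and an inequation over
$\mathbb Q$, so by the Nullstellensatz we may assume that the coefficients are
algebraic numbers. There is an odd prime $p\le2s$ dividing $2s$ or $2s+2$.
Indeed, if $2s\ge3$ has no odd prime factor, then $s$ is an even integer, and
any prime factor of $s+1$ will do. Extend the $p$-adic absolute value to
$\overline{\mathbb Q}$ and multiply $H$ by a scalar so that
\begin{equation}
\max\bigl\{|E|_p,\ |\beta_j|_p,\ |\delta_j|_p,\ |J_{jk}|_p,\
|t_\gamma|_p^{1/l(\gamma)}\bigr\}=1 .
\label{max}
\end{equation}
Among the products of the $t$'s along directed walks ending at $k$, including
the empty product $1$, let $\lambda_k$ have the largest absolute value. It
exists because removing a cycle from a walk does not decrease the absolute
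value. Then $\lambda_k\ne0$ and $|\lambda_jt_{jk}|_p\le|\lambda_k|_p$.
Replacing $t_{jk}$ by $\lambda_jt_{jk}/\lambda_k$ is a similarity
transformation of $H$ which fixes all invariants. So we may assume that all
coefficients have absolute value at most one. In the basis (\ref{basis}) we can
now reduce $H$ to a nilpotent matrix over the residue field, of characteristic
$p$.

Over this field $U_a=\operatorname{span}(v_a,\dots,v_{2s})$ is invariant under
$S_3$ and $S_\pm$ whenever $p$ divides $a(2s+1-a)$. Put
$$
\begin{array}{llll}
T=U_0/U_1,&U=U_1,&(w_0,w_1)=(v_1,v_2)&\mbox{if }p\mid2s,\\[1ex]
T=U_{p-1}/U_p,&U=U_0,&(w_0,w_1)=(v_0,v_1)&\mbox{if }p\mid2s+2 .
\end{array}
$$
In both cases $S_3$ and $S_\pm$ act as zero on the one-dimensional space $T$,
while in $U$
$$
S_3w_0=-w_0,\quad S_3w_1=-2w_1,\quad
S_+w_0=0,\quad S_-w_0=w_1,\quad S_+w_1=-2w_0 .
$$
Let $A$ be a set of sites. Take the factor $U$ at the sites in $A$ and the
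factor $T$ at the others. This tensor product is a quotient of two
$H$-invariant subspaces, so $H$ induces a nilpotent operator $H_A$ on it. The
operator $H_A$ consists of the terms of (\ref{axial}) which involve no site
outside $A$.

All equations in this paragraph are in the residue field. The empty set $A$
gives $E=0$. For $A=\{j\}$ the vectors $w_0,w_1$ have eigenvalues
$-\beta_j+\delta_j$ and $-2\beta_j+4\delta_j$. Since $p$ is odd,
$\beta_j=\delta_j=0$. For $A=\{j,k\}$ the vector $w_0\otimes w_0$ has
eigenvalue $J_{jk}$, so $J_{jk}=0$. For general $A$ and $j\in A$, let
$\varphi_j$ be the product vector with $w_1$ at site $j$ and $w_0$ at the other
sites of $A$. Then
$$
H_A\varphi_j=-2\sum_{k\in A,\;k\ne j}t_{jk}\varphi_k .
$$
Hence every principal submatrix of $(t_{jk})$, where $t_{jj}=0$, is nilpotent.
If some $t_\gamma\ne0$, choose a shortest such cycle and let $A$ be its set of
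sites. A further nonzero $t_{jk}$ with $j,k\in A$ would give a shorter cycle.
So the submatrix is a cyclic permutation matrix with nonzero weights, which is
invertible. Thus all $t_\gamma$ vanish too. This contradicts (\ref{max}) and
proves (B).

To deduce (C), fix $\bm n$ and let $\Pi_\mu$ be the spectral projection of
$\sum_j\bm n\cdot\bm S^{(j)}$ for the eigenvalue $\mu$. As $h\to\infty$, the
eigenvalues of the operator in (C) are $h\mu+\lambda+O(1/h)$, where $\lambda$
runs through the eigenvalues of $\Pi_\mu H(M,b)\Pi_\mu$ on the range of
$\Pi_\mu$. The data therefore determine the spectrum of
$\sum_\mu\Pi_\mu H(M,b)\Pi_\mu$. This is the average of $H(M,b)$ over all
global rotations about $\bm n$. With $\bm n$ as the third axis it is axial,
and
$$
\beta_j=\bm n\cdot b_j,\qquad
\delta_j=\tfrac32\,\bm n\cdot M_{jj}\bm n,\qquad
J_{jk}=2\,\bm n\cdot M_{jk}\bm n,
$$
$$
4|t_{jk}|^2=(\tr M_{jk}-\bm n\cdot M_{jk}\bm n)^2+(\bm n\cdot\bm a_{jk})^2 ,
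$$
where $(\bm a_{jk})_1=(M_{jk})_{23}-(M_{jk})_{32}$ and cyclically. By (B) each
of these numbers has only finitely many possible values. For the six
directions, the first line determines $b$ and the symmetric parts of all blocks.
The second line then determines the components of $\bm a_{jk}$ up to sign.
This proves (C).

Let us look at the lowest spins. The nonzero entries of $S_+$ in (\ref{basis})
are
$$
\begin{array}{c|c|c|c}
s=\frac12&s=1&s=\frac32&s=2\\[0.5ex]\hline
1&2,\ 2&3,\ 4,\ 3&4,\ 6,\ 6,\ 4
\end{array}
$$
For spin-$\frac32$ and spin-2 the prime $p=3$ isolates the vectors $v_0$ and
$v_2$, respectively. For spin-1 no odd prime is available. For spin-$\frac12$
both (B) and (C) are false, as the triangle of \cite{SL} shows. The operator
$\sum_{j<k}J_{jk}\bm S^{(j)}\cdot\bm S^{(k)}$ on three sites has the
eigenvalue $J/4$ for total spin $\frac32$, where $J=J_{12}+J_{13}+J_{23}$, and
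the eigenvalues
$$
-\frac J4\pm\frac12\sqrt{J^2-3(J_{12}J_{13}+J_{12}J_{23}+J_{13}J_{23})}
$$
for total spin $\frac12$. These are constant on circles in the space of
couplings.

The bound in (A) cannot be replaced by one, or by a polynomial in $N$. For
$N\ge4$ and signs $\epsilon_3,\dots,\epsilon_N$ let
$$
H_\epsilon=\sum_{j=3}^N j\,
\bigl(Z_1S_1^{(j)}+2Z_2S_2^{(j)}+\epsilon_jZ_j\bigr).
$$
On the subspace where $Z_1=\mu_1$ and $Z_2=\mu_2$, spin $j$ is in a field of
length $j\sqrt{\mu_1^2+4\mu_2^2+1}$. So for all spins the spectrum is
independent of $\epsilon$. A local rotation carrying $H_\epsilon$ to
$H_{\epsilon'}$ must multiply $Z_1$ and $Z_2$ by signs $\sigma_1$ and
$\sigma_2$. It then multiplies $S_1^{(j)}$, $S_2^{(j)}$, $Z_j$ by $\sigma_1$,
$\sigma_2$, $\sigma_1\sigma_2$, and hence $\epsilon'=\pm\epsilon$. Time reversal
only replaces $\epsilon$ by $-\epsilon$, and the lengths of the fields and
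couplings distinguish all sites. We obtain $2^{N-3}$ isospectral hierarchies
which, unlike $\widetilde H$ and $\widetilde K$, are not related by local
rotations, even when time reversal and permutations of sites are allowed.

Finally we turn to operators of degree three. The two triple spin operators of
\cite{SH} are again related by a local rotation, through the angles $0$,
$2\pi/3$, $4\pi/3$ about $(1,1,1)$. In general, however, finiteness fails in
degree three. The examples use families that are conjugate pointwise but not
simultaneously, a device known from the isospectral manifolds of Gordon and
Wilson \cite{GW}. For $0\le u\le1$ the operator
$$
(S_3^2-uI)\otimes S_1+\sqrt{2u}\,S_3\otimes S_2+\sqrt{1-u^2}\,I\otimes S_3
$$
has the eigenvalues $\mu_2\sqrt{\mu_1^4+1}$, where $\mu_j$ runs through
$-s_j,\dots,s_j$. They do not depend on $u$. The norm $\sqrt{2u}$ of the
bilinear coupling is invariant under local rotations, so (A) does not extend to
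degree three.

For (B), take a common spin $s\ge1$, a ring of $\ell=2s+1$ sites with indices
modulo $\ell$, and an extra site $*$. The triple spin operator
$$
\sum_{j=1}^{\ell}(Z_*+s+1-j)
\bigl(e^{i\theta}S_+^{(j)}S_-^{(j+1)}+e^{-i\theta}S_-^{(j)}S_+^{(j+1)}\bigr)
$$
commutes with $Z_*$ and with the third component of the total spin. On each
eigenspace of $Z_*$ one bond vanishes, and rotations about the third axis remove
the phases from the remaining open chain. So the spectrum does not depend on
$\theta$. On the whole space such rotations preserve $e^{i\ell\theta}$, the
product around the ring of the coefficients of $Z_*S_+^{(j)}S_-^{(j+1)}$. Hence
for every $s\ge\frac32$ the conclusion of (B) fails once triple spin terms are
admitted.

\begin{thebibliography}{99}

\bibitem{SH} W.-H. Steeb and Y. Hardy, Hierarchy of spin operators, quantum
gates, entanglement, tensor product and eigenvalues, arXiv:1509.07955 (2015).

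\bibitem{SL} H.-J. Schmidt and M. Luban, Continuous families of isospectral
Heisenberg spin systems and the limits of inference from measurements,
J. Phys. A {\bf 34} (2001) 2839, arXiv:cond-mat/0012225.

\bibitem{CPR} J. S. Cotler, G. R. Penington and D. H. Ranard, Locality from
the spectrum, Commun. Math. Phys. {\bf 368} (2019) 1267, arXiv:1702.06142.

\bibitem{Fr} S. Friedland, Matrices with prescribed off-diagonal elements,
Israel J. Math. {\bf 11} (1972) 184; Inverse eigenvalue problems, Linear
Algebra Appl. {\bf 17} (1977) 15.

\bibitem{Hi} D. Hilbert, \"Uber die vollen Invariantensysteme, Math. Ann.
{\bf 42} (1893) 313.

\bibitem{DK} H. Derksen and G. Kemper, {\it Computational Invariant Theory},
Springer, 2002, Section 2.4.

\bibitem{Mi} J. Milnor, On the Betti numbers of real varieties, Proc. Amer.
Math. Soc. {\bf 15} (1964) 275.

\bibitem{AA} A. Al Ahmadieh, The fiber of the principal minor map,
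arXiv:2309.00806 (2023).

\bibitem{Ja} J. C. Jantzen, {\it Representations of Algebraic Groups},
2nd edition, American Mathematical Society, 2003.

\bibitem{GW} C. S. Gordon and E. N. Wilson, Continuous families of isospectral
Riemannian metrics which are not locally isometric, J. Differential Geom.
{\bf 47} (1997) 504.

\end{thebibliography}

\end{document}
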